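\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathsf d}
\newcommand{\act}{\mathfrak a}
\newcommand{\en}{\mathfrak e}
\newcommand{\YMH}{\mathcal{YMH}_c}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dfc}{defect}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Compactness for twisted holomorphic maps]{A short proof of compactness for twisted holomorphic maps with Lagrangian boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

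\begin{abstract}
Let $X$ be a compact symplectic manifold with a Hamiltonian circle action, and let $L$ be an invariant Lagrangian submanifold. Building on work of Mundet i Riera and Tian, Xu proved a compactness theorem for stable twisted holomorphic maps from bordered curves, with boundary on $L$ and bounded Yang--Mills--Higgs energy. We give a short, self-contained proof. One estimate, derived from the isoperimetric inequality, treats cylinders, half-cylinders and strips for every holonomy. A Lipschitz Lyapunov function produces the chains of gradient segments, and the limit curve is found by subdividing the energy measure. The proof also shows that no energy is lost in the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisted holomorphic maps, or symplectic vortices, are what pseudoholomorphic curves become when the target carries a Hamiltonian action and the domain carries a gauge field. They were introduced by Mundet i Riera \cite{Mundet} and by Cieliebak, Gaio and Salamon \cite{CGS}. For a circle acting on $(X,\omega)$ with moment map $\mu$, such a map consists of a circle bundle $P$ over a Riemann surface with area form $\nu$, a connection $A$, and a section $\varphi$ of $P\times_{S^1}X$, subject to
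\begin{equation}\label{eq:main}
\overline\partial_A\varphi=0,\qquad F_A=(c-\mu(\varphi))\,\nu .
\end{equation}
Here $c\in i\R$ is fixed. The natural energy is the Yang--Mills--Higgs functional
\[
\YMH=\|d_A\varphi\|_{L^2}^2+\|F_A\|_{L^2}^2+\|\mu(\varphi)-c\|_{L^2}^2 .
\]

To define invariants one needs to compactify the space of solutions while the surface is allowed to degenerate. Mundet i Riera and Tian \cite{MT} did this for closed surfaces. They met two phenomena that do not occur in Gromov--Witten theory. The branches of a node may be joined by a broken gradient line of $-i\mu$, and bubbles may have arbitrarily small energy. Xu \cite{Xu} extended their theorem to surfaces whose boundary is mapped to an invariant Lagrangian submanifold. A boundary circle or an arc can then shrink as well, so long half-cylinders and long strips appear along with long cylinders.

The proof in \cite{MT} treats noncritical and nearly critical holonomies separately. In the second case it splits the map into a centre of mass and a remainder, proves a three-cylinder inequality for the remainder, and then studies the centre of mass near the fixed point set. The proof in \cite{Xu} relies on these results. It reduces strips to cylinders by a reflection with domain-dependent almost complex structures, and it finds the bubbles at one kind of node at a time.

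In this paper we give a shorter proof of Xu's theorem, stated below as Theorem \ref{thm:main}. It has three ingredients.
\begin{enumerate}
\item \emph{One estimate for all necks} (Theorem \ref{thm:neck}). By Dirichlet's theorem, every holonomy is nearly trivial on a cover of bounded degree. On that cover, the isoperimetric inequality shows that each line along the neck is nearly a gradient line. No centre of mass or reflection is needed. The same estimate gives the limits at punctures, the removal of boundary singularities, and the description of small bubbles.
\item \emph{A Lipschitz Lyapunov function} (Theorem \ref{thm:chain}). It bounds the length of any path that is a gradient line up to a bounded $L^1$ error. The chains then come from the Arzel\`a--Ascoli theorem.
\item \emph{Subdivision of the energy measure} (Proposition \ref{prop:mark}). We add marked points until the limit measure has only small atoms. This step takes place on the double of the curve and uses no differential equation, so it need not distinguish the kinds of nodes.
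\end{enumerate}

Several ideas are borrowed. The definitions are those of \cite{MT,Xu}. The passage to a finite cover, and the counting of small bubbles by critical values, come from \cite{MT}. The use of the local action on long cylinders is standard for holomorphic curves \cite[Sections 4.4 and 4.7]{MS}, and Ziltener \cite{Ziltener} adapted it to vortices. That the angular derivative is the quantity to control for a small autonomous Hamiltonian goes back to Salamon and Zehnder \cite{SZ}. Bounding the length of gradient lines by a Lyapunov function is due to \L ojasiewicz \cite{Loj}, but his function is not Lipschitz at a saddle and cannot absorb errors. Rescaling by a fixed amount of energy is classical \cite{PW}, and Park \cite{Park} places marked points according to the energy measure in the setting of harmonic maps. Other analyses of necks that converge to flow lines are given by Oh and Zhu \cite{OZ}, by Song \cite{Song} for Yang--Mills--Higgs fields, and by Cant \cite{Cant} for maps to $\R^{2n}$.

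No result of \cite{MT} or \cite{Xu} is used, and neither is Gromov compactness. The substantial results that we quote are the local elliptic estimate in Section \ref{ss:local} and the facts about stable curves in Section \ref{ss:DM}.

\subsection{Notations}
We fix a compact symplectic manifold $(X,\omega)$, an effective Hamiltonian circle action with moment map $\mu=iH$, and an invariant compatible almost complex structure $I$. Lengths in $X$ are measured with $\omega(\cdot,I\cdot)$, and $\diam_{S^1}$ is the diameter in $X/S^1$. The generator $\mc X$ of the action satisfies $\nabla H=I\mc X$. The function $H$ is Morse--Bott, and its critical set is the fixed point set $F$.

We also fix $c=ic_0$ and a compact embedded invariant Lagrangian submanifold $L$. Since $H$ is locally constant on $L$, the set $H(F\cup L)$ is finite. Let $\Delta$ be the least positive difference between two of its elements.

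The letter $M$ denotes a constant that depends only on these data and may change from line to line. Constants in $O(\cdot)$ may also depend on the solution or sequence under discussion, but never on the index $u$ or the truncation parameter $\tau$.

\subsection{Conventions}
A \emph{solution} is a smooth solution of \eqref{eq:main} that maps the boundary of the surface into $P\times_{S^1}L$. The smooth $2$-form $\nu$ is allowed to vanish. The section $\varphi$ corresponds to an equivariant map $\Phi:P\to X$, and in a trivialization to a map $\phi$ into $X$. In a trivialization we write $A=d+i\alpha$ with $\alpha$ real, so that $d_A\varphi=d\phi+\alpha\,\mc X(\phi)$. In a holomorphic coordinate $t+i\theta$ with $\nu=f\,dt\wedge d\theta$, the equations read
\begin{equation}\label{eq:local}
D_t\varphi+ID_\theta\varphi=0,\qquad d\alpha=(c_0-H(\phi))\,f\,dt\wedge d\theta ,
\end{equation}
where $D_t\varphi$ and $D_\theta\varphi$ are the components of $d_A\varphi$.

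The \emph{energy} of a region $U$ is the conformal invariant $E(U)=\int_U|d_A\varphi|^2$. The \emph{residue} of a loop is the real number $\frac1{2\pi}\oint\alpha$, which is defined modulo $\Z$.

\subsection{Organization of the paper}
Section 2 contains the local estimates and the result on gradient chains. Section 3 proves the neck estimate. Section 4 defines stable twisted holomorphic maps, Section 5 bounds the number of their components, and Section 6 defines convergence. The compactness theorem is stated and proved in Section 7.

\section{Preliminaries}

\subsection{Short loops and arcs}
Fix a small $r_0>0$. A loop in $X$, or an arc with ends on $L$, is \emph{short} if its length is less than $r_0$. We close up a short arc by the shortest geodesic of $L$ between its ends. In either case the geodesic cone over the resulting loop has area at most $M\len(\gamma)^2$. Let $\act(\gamma)$ be the integral of $\omega$ over this cone; compare \cite[Section 4.4]{MS}. Put $\beta=\omega(\nabla H,\cdot)$. Stokes' theorem gives a constant $\kappa_0$ such that
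\begin{equation}\label{eq:iso}
|\act(\gamma)|\le\kappa_0\len(\gamma)^2,\qquad\text{and, for loops,}\quad \Bigl|\oint_\gamma\beta\Bigr|\le\kappa_0\len(\gamma)^2 .
\end{equation}
Since $\omega$ vanishes on $L$, a short loop contained in $L$ has $\act=0$. For the same reason, a family $v(t,\cdot)$ of short loops or of short arcs satisfies
\begin{equation}\label{eq:var}
\frac d{dt}\act(v(t,\cdot))=\int\omega(\partial_tv,\partial_\theta v)\,d\theta .
\end{equation}

\subsection{Critical residues and slopes}
A real number $\lambda$ is \emph{critical} if $e^{2\pi i\lambda}$ fixes a point outside $F$. Linearizing the action along $F$ shows that this agrees with the definition by weights in \cite{Xu}. Integers are critical. There are only finitely many isotropy groups, so there is an integer $q_0>0$ with $q_0\lambda\in\Z$ for all critical $\lambda$.

Fix $\epsilon_0\in(0,1)$ such that
\begin{equation}\label{eq:eps0}
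2\pi\epsilon_0\sup|\mc X|\le r_0/2,\qquad 2\pi\kappa_0\epsilon_0\le1/4,
\end{equation}
and put $Q=q_0\lceil1/\epsilon_0\rceil$.

\begin{defn}
A \emph{slope} of $\lambda\in\R$ is a number $\ell=\lambda-p/q$, where $p$ and $q$ are integers with $q_0\mid q$, $0<q\le Q$ and $q|\ell|<\epsilon_0$.
\end{defn}

Dirichlet's approximation theorem, applied to $q_0\lambda$, shows that every $\lambda$ has a slope. The same $p$ and $q$ then serve for all nearby numbers. If $\lambda$ is critical, then $q\ell$ is an integer of modulus less than $1$. Hence \emph{the only slope of a critical number is $0$}.

\subsection{Local estimates}\label{ss:local}
We use the following standard result \cite[Appendix B.4]{MS}. Let $\Omega$ be open in the closed upper half-plane, and let $k\ge1$ and $s>2$. Suppose that $\phi\in W^{k,s}(\Omega,X)$ maps $\Omega\cap\R$ into $L$ and that $\partial_t\phi+I\partial_\theta\phi\in W^{k,s}$. Then $\phi\in W^{k+1,s}_{loc}$, with local bounds in terms of these two norms.

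Let $z_0$ be a point of the closed upper half-plane. We write $B_r$ for the part of that half-plane within distance $r$ of $z_0$.

\begin{lemma}\label{lem:local}
Let $(A,\varphi)$ be a solution on $B_1$ with $|f|+|\nabla f|\le1$.
\begin{enumerate}
\item If $|d_A\varphi|\le1$ on $B_1$, then in the radial gauge at $z_0$ the pair $(\alpha,\phi)$ is bounded in $W^{k,4}(B_{1/2})\times W^{k+1,4}(B_{1/2})$ in terms of $k$ and $\|f\|_{C^k}$.
\item In any case, $\min\{1,|d_A\varphi(z_0)|\}^6\le M\,E(B_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Centre the coordinate $z=t+i\theta$ at $z_0$, and put $G=(c_0-H(\phi))f$. In radial gauge
\begin{equation}\label{eq:radial}
\alpha=\Bigl(\int_0^1G(rz)\,r\,dr\Bigr)(t\,d\theta-\theta\,dt).
\end{equation}
So $\alpha$ and $d\phi$ are bounded. By Minkowski's inequality, \eqref{eq:radial} bounds $\alpha$ in $W^{k,s}$ in terms of $G$ in $W^{k,s}$ on each $B_r$. A $W^{k,s}$ bound on $\phi$ therefore gives one on $\alpha$, and hence on $\partial_t\phi+I\partial_\theta\phi$. The elliptic estimate then bounds $\phi$ in $W^{k+1,s}$ on a smaller ball. Now iterate.

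(2) A function $g\ge0$ with $\|g\|_{C^{0,1/2}(B_{1/2})}\le M$ exceeds $g(z_0)/2$ on a ball of radius comparable to $g(z_0)^2$. Hence
\begin{equation}\label{eq:interp}
g(z_0)^6\le M\int_{B_{1/2}}g^2 .
\end{equation}
Let $\epsilon=\min\{1,|d_A\varphi(z_0)|\}$, which we may assume positive. Let $z_1$ maximize $(1-|z-z_0|)|d_A\varphi(z)|$, and put $r=\epsilon/(2|d_A\varphi(z_1)|)$. Then $r\le(1-|z_1-z_0|)/2$, so $|d_A\varphi|\le2|d_A\varphi(z_1)|$ within distance $r$ of $z_1$. Rescale this ball to radius $1$. Then $|d_A\varphi|$ is at most $1$, and it equals $\epsilon/2$ at the centre. By (1) it is bounded in $C^{0,1/2}$, and \eqref{eq:interp} gives the claim.
\end{proof}

Fix $\epsilon_1>0$ such that $E(B_1)\le\epsilon_1$ implies $|d_A\varphi(z_0)|<1$.

\begin{cor}\label{cor:conv}
Let $(P_u,A_u,\varphi_u)$ be solutions on open sets exhausting a surface $\Sigma$, for complex structures and $2$-forms that converge in $C^\infty_{loc}$. Suppose that every point has a neighbourhood whose energy is at most $\epsilon_1$ for large $u$. Then, along a subsequence, there are a solution $(P,A,\varphi)$ on $\Sigma$ and isomorphisms $\rho_u:P\to P_u$ over compact sets exhausting $\Sigma$ such that $\rho_u^*(A_u,\varphi_u)\to(A,\varphi)$ in $C^\infty_{loc}$.
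\end{cor}

\begin{proof}
Use smoothly converging holomorphic coordinates on a locally finite cover by small discs and half-discs. After rescaling, Lemma \ref{lem:local} gives a subsequence that converges in local trivializations. The logarithmic derivative of a transition function is a difference of two connection forms, so the transition functions also converge along a subsequence. Their limits define $P$. The quotient of the $u$th cocycle by the limit cocycle is $e^{ik_u}$, where $k_u$ is a real cocycle tending to $0$. Writing $k_u$ as a coboundary with a partition of unity gives $\rho_u$.
\end{proof}

\subsection{Chains of gradient segments}
We consider paths in $X$ up to reparametrization. The distance between two paths is the infimum of their uniform distance over all monotone parametrizations by $[0,1]$. It controls the Hausdorff distance of the images and the distances between the endpoints.

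A \emph{descending chain} is a continuous path on a compact interval, possibly a point, that meets $F$ only finitely often and whose velocity elsewhere is a positive multiple of $-\nabla H$. An \emph{ascending chain} is the reverse of a descending one. A chain is \emph{degenerate} if it is a point. Since $H$ is injective on a chain, an element of $S^1$ that preserves a chain fixes it pointwise. So if $e^{2\pi i\lambda}$ preserves a nondegenerate chain, then $\lambda$ is critical.

For a locally Lipschitz path $\psi$, put
\[
\dfc(\psi)=\int\min_{a\ge0}\bigl|\psi'+a\nabla H(\psi)\bigr|\,dt .
\]
This does not depend on the parametrization, and it is additive under concatenation.

\begin{thm}\label{thm:chain}
\begin{enumerate}
\item Every path satisfies $\len(\psi)\le M(1+\dfc(\psi))$.
\item If $\dfc(\psi_u)\to0$, then a subsequence of $\psi_u$ converges to a descending chain.
\end{enumerate}
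\end{thm}

\begin{proof}
Let $V=\nabla H$, and let $\mc H$ be the Hessian of $H$. Define $W_0=\langle\mc HV,V\rangle/|V|$ off $F$, and $W_0=0$ on $F$. This function is continuous and has bounded gradient off $F$, so it is Lipschitz. Off $F$, the Cauchy--Schwarz inequality gives
\[
dW_0(V)=\frac{2|\mc HV|^2+\langle(\nabla_V\mc H)V,V\rangle}{|V|}-\frac{\langle\mc HV,V\rangle^2}{|V|^3}\ \ge\ \frac{|\mc HV|^2}{|V|}-M|V|^2 .
\]
At the point $\exp_x\eta$, with $x\in F$ and $\eta$ normal to $F$, we have $V=\mc H_x\eta$ and $\mc HV=\mc H_x^2\eta$ up to errors of order $|\eta|^2$. Since $\mc H_x$ is invertible on the normal space, $|\mc HV|/|V|$ is bounded below near $F$. Away from $F$, the function $|V|$ is bounded below. So there are $\kappa_1,\kappa_2>0$ with $dW_0(V)\ge\kappa_1|V|-\kappa_2|V|^2$ on $X\setminus F$. It follows that the Lipschitz function $W=(W_0+\kappa_2H)/\kappa_1$ satisfies
\[
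dW(V)\ge|V|\quad\text{on }X\setminus F,\qquad\text{and $W(F)$ is finite.}
\]

Write $\psi'=-aV+\eta$, with $a\ge0$ and $|\eta|$ minimal. Then $(W\circ\psi)'\le-|\psi'|+M|\eta|$ almost everywhere. Off $F$ this follows from $dW(V)\ge|V|$. On $F$ we have $\eta=\psi'$, and it follows from the Lipschitz bound. Therefore
\begin{equation}\label{eq:lyap}
\len(\psi|_{[s,s']})\le W(\psi(s))-W(\psi(s'))+M\dfc(\psi),
\end{equation}
which proves (1).

For (2), parametrize $\psi_u$ by arc length. By (1) and the Arzel\`a--Ascoli theorem, we may assume that the lengths converge to some $l$ and that $\psi_u$ converges uniformly to a path $\psi$ on $[0,l]$. By \eqref{eq:lyap}, $W(\psi(s))-W(\psi(s'))\ge s'-s$ for $s<s'$. Thus $W\circ\psi$ is injective, and $\psi^{-1}(F)$ is finite. Off $F$, the equation $|\psi_u'|=1$ gives $\bigl|\psi_u'+V/|V|\bigr|\le2|\eta_u|$. Integrating and passing to the limit, we get $\psi'=-V/|V|$ off $\psi^{-1}(F)$.
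\end{proof}

By (1), applied to its smooth pieces, a descending chain has finite length. So it is a Lipschitz path of defect $0$.

\section{Twisted holomorphic pairs on cylinders, half-cylinders and strips}

\subsection{The neck estimate}
A \emph{neck} is a product $N=T\times S$ with coordinate $t+i\theta$, where $T\subset\R$ is a closed interval, bounded or not. There are three kinds.
\begin{itemize}
\item A \emph{cylinder} has $S=\R/2\pi\Z$.
\item A \emph{half-cylinder} is a cylinder for which $T$ has a right endpoint and the circle over it is mapped to $L$.
\item A \emph{strip} has $S=[0,\pi]$, and $T\times\{0,\pi\}$ is mapped to $L$.
\end{itemize}
All endpoints of $T$, except the right endpoint of a half-cylinder, are called \emph{free}; no boundary condition is imposed there. Let $\dd(t)$ be the distance from $t$ to the free endpoints. If there are none, then $\dd=\infty$.

\begin{thm}\label{thm:neck}
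There are $\epsilon_2\in(0,\epsilon_1]$ and $\sigma\in(0,1)$ with the following property. Let $(A,\varphi)$ be a solution on a neck $N$ such that
\[
E(N)\le\epsilon_2,\qquad |f|+|\nabla f|\le\epsilon_2e^{-\dd}.
\]
If $N$ is a strip, put $\ell=0$. Otherwise, suppose that the residue of each circle $\{t\}\times S$ is within $\epsilon_2e^{-\dd(t)}$ of a number $\lambda$, and let $\ell$ be any slope of $\lambda$. Then
\begin{equation}\label{eq:neck}
\bigl|D_t\varphi+\ell\,\nabla H(\varphi)\bigr|\le Me^{-\sigma\dd}\qquad\text{wherever }\dd\ge2 .
\end{equation}
\end{thm}

\begin{proof}
Shortening $T$ by creating new free endpoints decreases $\dd$ and preserves the hypotheses. By exhaustion we may therefore assume that $T$ is compact. We work on the region $\dd\ge1$. There $|d_A\varphi|\le M\epsilon_2^{1/6}$, by Lemma \ref{lem:local}(2).

\emph{Step 1: untwisting.} Write $\ell=\lambda-p/q$. On a strip take $\lambda=p=0$ and $q=1$. Let $t_*$ be the point where $\dd$ is largest. Trivialize $P$ over $\{t_*\}\times S$ so that $\alpha$ is a constant multiple of $d\theta$, with the constant as close to $\lambda$ as possible. Extend the trivialization by parallel transport in the $t$ direction. Integrating the second equation in \eqref{eq:local} from $t_*$ gives
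\[
\alpha=(\lambda+b)\,d\theta,\qquad |b|\le M\epsilon_2e^{-\dd}.
\]
Put $v(t,\theta)=e^{ip\theta/q}\cdot\phi(t,\theta)$, where $\theta$ now runs over $\R/2\pi q\Z$, or over $[0,\pi]$ on a strip. Since $I$, $H$ and $L$ are invariant, $v$ satisfies the same boundary conditions as $\phi$, and
\begin{equation}\label{eq:floer}
\partial_tv+I\partial_\theta v=-(\ell+b)\nabla H(v),\qquad |\partial_\theta v|=|D_\theta\varphi-(\ell+b)\mc X(\varphi)| .
\end{equation}
So $v(t,\cdot)$ has length at most $2\pi q|\ell|\sup|\mc X|+M\epsilon_2^{1/6}$. By \eqref{eq:eps0} it is short, provided $\epsilon_2$ is small.

\emph{Step 2: a first order inequality.} Put $\act(t)=\act(v(t,\cdot))$ and $\mc E(t)=\int|\partial_\theta v|^2d\theta$. Then $\len(v(t,\cdot))^2\le2\pi q\,\mc E(t)$. By \eqref{eq:var} and \eqref{eq:floer},
\[
\act'=\mc E-\ell\int\beta(\partial_\theta v)\,d\theta-\int b\,\beta(\partial_\theta v)\,d\theta .
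\]
The second term vanishes on a strip. On the other necks its modulus is at most $2\pi q|\ell|\kappa_0\mc E\le\mc E/4$, by \eqref{eq:iso} and \eqref{eq:eps0}. The modulus of the third term is at most $\mc E/4+Me^{-2\dd}$. Hence
\[
\tfrac12\mc E\le\act'+Me^{-2\dd},\qquad|\act|\le2\pi Q\kappa_0\,\mc E .
\]

\emph{Step 3: decay.} Choose $\kappa\in(0,1]$ with $2\pi Q\kappa_0\kappa\le1/4$. Multiply the first inequality by $e^{\kappa\dd}$ and integrate by parts over $\{\dd\ge1\}$. The boundary term is bounded at an end where $\dd=1$. It vanishes at the Lagrangian end of a half-cylinder, because $\act=0$ there. We obtain
\[
\tfrac12\int e^{\kappa\dd}\mc E\,dt\le M+\kappa\int e^{\kappa\dd}|\act|\,dt\le M+\tfrac14\int e^{\kappa\dd}\mc E\,dt ,
\]
so $\int e^{\kappa\dd}\mc E\,dt\le M$.

Let $g=|D_\theta\varphi-\ell\mc X(\varphi)|$. By \eqref{eq:local} this is the left side of \eqref{eq:neck}. By \eqref{eq:floer} we have $\iint e^{\kappa\dd}g^2\le M$. Lemma \ref{lem:local}(1) bounds $g$ in $C^{0,1/2}$ near each point with $\dd\ge2$. Now \eqref{eq:interp} gives $g^6\le Me^{-\kappa\dd}$ at such points, and we take $\sigma=\kappa/6$.
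\end{proof}

\subsection{Limits at punctures}
Let $y$ be the centre of a disc with coordinate $x=e^{-t-i\theta}$, and let $\nu$ be smooth on the whole disc.

\begin{cor}\label{cor:limit}
A solution of finite energy on the punctured disc has a gauge in which $\alpha=(\lambda+O(e^{-2t}))\,d\theta$ for a constant $\lambda$. In this gauge $\phi(t,\cdot)$ converges uniformly, as $t\to\infty$, to a loop $\phi_y(\theta)=e^{-i\lambda\theta}\phi_y(0)$. If $\lambda$ is not critical, this loop is a point of $F$.
\end{cor}

\begin{proof}
All derivatives of $f$ are $O(e^{-2t})$. By Lemma \ref{lem:local}, the same holds for the curvature. In a gauge that is parallel along the rays, the coefficient of $d\theta$ therefore converges smoothly at this rate. A gauge transformation depending only on $\theta$ makes its limit constant.

Theorem \ref{thm:neck} applies on $[t_0,\infty)\times S^1$ for large $t_0$. So each ray $\phi(\cdot,\theta)$, or its reverse, has finite defect. By Theorem \ref{thm:chain}(1) it has finite length, and hence it converges. Finally, $\partial_\theta\phi+\lambda\mc X(\phi)\to0$ uniformly by Lemma \ref{lem:local}(2). This gives the uniform convergence and the form of the limit, whose points are fixed by $e^{2\pi i\lambda}$.
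\end{proof}

The parallel sections of $P$ along the rays form a circle bundle $P_y$ over the circle $S_y$ of directions at $y$. It carries the connection $A_y=d+i\lambda\,d\theta$ and the parallel section $\phi_y$, whose equivariant map we call $\Phi_y$. We call $\lambda$ the \emph{residue at $y$}.

\begin{cor}\label{cor:removal}
A solution of finite energy on a half-disc punctured at its centre, with $\nu$ smooth on the half-disc, extends smoothly over the puncture in a suitable gauge.
\end{cor}

\begin{proof}
As in the last proof, choose a gauge that is parallel along the rays and in which the coefficient of $d\theta$ tends to $0$. In the coordinate $x$ of the half-disc, $\alpha$ is then given by \eqref{eq:radial}, so it is bounded. Theorem \ref{thm:neck} for strips gives $|d\phi|=O(|x|^{\sigma-1})$. Hence $\phi\in W^{1,s}$ for some $s>2$. The iteration in the proof of Lemma \ref{lem:local}(1) shows that $\alpha$ and $\phi$ are smooth.
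\end{proof}

\section{Definition of $(c,L)$-stable twisted holomorphic maps}

This section restates the definitions of \cite[Section 6]{Xu} in our notation.

\subsection{Prestable bordered curves}
A prestable bordered curve $C$ is one half of a connected nodal curve with an antiholomorphic involution, called its \emph{double}; see \cite{Liu}. It may have interior nodes, boundary nodes of \emph{type 1}, where two boundary arcs meet, and boundary nodes of \emph{type 2}, which are boundary circles shrunk to points. It carries interior marked points $\mathbf z$ and boundary marked points $\mathbf x$.

We fix the genus $g$, the number $h$ of boundary components, and the numbers $(n,\vec m)$ of marked points. We assume that this type is \emph{stable}, meaning that a smooth curve of this type has a stable double. The case $h=0$ is allowed, and ``double'' then means the curve itself.

The \emph{special points} of the normalization are the marked points and the branches of the nodes. The interior special points are called \emph{punctures}; they include the single branch of each type 2 node. A component is \emph{unstable} if it is one of the following:
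\begin{itemize}
\item a sphere with at most two special points;
\item a disc with one puncture and no other special point;
\item a disc with no puncture and at most two special points.
\end{itemize}

The components contracted by the stabilization $C\to C^{st}$ are \emph{bubbles}, and the others are \emph{principal}. Over each interior or type 2 node of $C^{st}$ lies a string of \emph{connecting bubbles}, possibly empty, to which trees of bubbles may be attached. The interior and type 2 nodes along the string are the \emph{connecting nodes}. Over a type 2 node the string ends in a disc or in a type 2 node, and we orient it towards that end. Other strings are oriented arbitrarily. The remaining interior nodes are \emph{tree nodes}. Each of them cuts off a tree of spheres with no boundary and at most one marked point.

\subsection{Volume forms}
Fix a smooth Hermitian metric on the universal curve over the Deligne--Mumford space that contains the doubles of our stable curves. Restrict it to the double of $C^{st}$ and average it with its conjugate. Let $\nu$ be the pullback to $C$ of the resulting area form. It vanishes on bubbles, so \eqref{eq:main} is the vortex equation on principal components and says that $A$ is flat on bubbles.

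\subsection{The definition}
\begin{defn}\label{def:sthm}
A \emph{$(c,L)$-stable twisted holomorphic map}, or \emph{$(c,L)$-STHM}, is a tuple $\mc C=(C,\mathbf x\cup\mathbf z,P,A,\varphi,G,\mc T)$ as follows.
\begin{enumerate}
\item[(S1)] The triple $(P,A,\varphi)$ is a solution of finite energy on the normalization of $C$ with its punctures removed. Its residues at interior marked points are critical.
\item[(S2)] At an interior node $w$ with branches $y,y'$, the \emph{gluing datum} $G_w$ is an isomorphism $(P_y,A_y)\to(P_{y'},A_{y'})$ covering an orientation-reversing isometry $S_y\to S_{y'}$. At a type 1 node, it is an isomorphism of the fibres $P_y\to P_{y'}$.
\item[(S3)] At tree nodes and type 1 nodes, $\Phi_y=\Phi_{y'}\circ G_w$.
\item[(S4)] At a connecting node $w$ with first branch $y$, there is an equivariant, covariantly constant family of chains $\mc T_w(\xi)$, $\xi\in P_y$. The chain $\mc T_w(\xi)$ starts at $\Phi_y(\xi)$. It ends at $\Phi_{y'}(G_w\xi)$ if $w$ is interior, and on $L$ if $w$ is of type 2. The chains along one string are all descending or all ascending.
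\item[(S5)] The form $d_A\varphi$ does not vanish identically on any unstable component.
\end{enumerate}
The functional $\YMH(\mc C)$ is the sum of $E(C)$ and of $\|F_A\|_{L^2}^2+\|\mu(\varphi)-c\|_{L^2}^2$ over the principal components.
\end{defn}

By (S1) the curvature is bounded, and by (S2) the holonomies at the two branches of an interior node are inverse to each other. So $A$ is meromorphic in the sense of \cite{Xu}. We note two further consequences. The chains at a node with noncritical residue are degenerate. The residue at a tree node is critical, because by flatness it is $0$ or the residue at a marked point, up to sign.

\section{Bounding the number of bubbles}

Call a component of a $(c,L)$-STHM \emph{small} if it is unstable and has energy at most $\epsilon_2$.

\begin{lemma}\label{lem:small}
A small component is a connecting bubble. It is either a sphere whose special points are two nodes, or a disc whose only special point is an interior node. Every slope $\ell$ of its residue is nonzero, and $D_t\varphi=-\ell\,\nabla H(\varphi)$ on it. Along it, $H$ changes by at least $\Delta$, with the sign of $-\ell$.
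\end{lemma}

\begin{proof}
Remove the special points, and further points if necessary. The component becomes a cylinder, half-cylinder or strip without free ends, and $A$ is flat on it. Theorem \ref{thm:neck}, with $\dd=\infty$, gives $D_t\varphi=-\ell\,\nabla H(\varphi)$ for every slope $\ell$. By (S5), $\ell\ne0$. So the neck is not a strip, and its residue is not critical. Its punctures therefore cannot be marked points, tree nodes or ordinary points. By Corollary \ref{cor:limit}, each line $\theta=\mathrm{const}$ starts in $F$ and ends in $F\cup L$. The values of $H$ at its two ends do not depend on $\theta$. They are different, since some line is a nonconstant gradient line.
\end{proof}

\begin{thm}\label{thm:bound}
The number of components of a $(c,L)$-STHM with $\YMH\le K$ is bounded in terms of $K$ and the type.
\end{thm}

\begin{proof}
Consider a string of adjacent small components. By (S2) they have the same residue, so we may use the same slope $\ell\neq0$ for all of them. The chains between them are degenerate. By Lemma \ref{lem:small}, the values of $H$ at the successive nodes are strictly monotone. So the string has at most $\#H(F\cup L)$ members.

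For a component $D$ of the normalized double, let $g_D$ be its genus and $k_D$ its number of special points. The sum $\sum_D(2g_D-2+k_D)$ depends only on the type. A stable $D$ contributes at least $\max\{1,k_D/3\}$. A component coming from a small one contributes $0$. There are at most $2K/\epsilon_2$ others, and each contributes at least $-1$. So the number of components that are not small is bounded, and so is the number of their special points. Every maximal string of small components is attached at one of these points.
\end{proof}

\section{Definition of the convergence}

\subsection{Deformation of stable curves}\label{ss:DM}
We use three standard facts about the Deligne--Mumford compactification. See \cite{Knudsen,RS}, and \cite{Liu} for bordered curves.
\begin{enumerate}
\item[(D1)] A sequence of stable marked curves of fixed type, closed or bordered, has a subsequence converging to a stable curve $C$. This means that the doubles are fibres, tending to the central fibre, of the local universal family of the double of $C$. The conjugation extends to this family. Near a node, the total space has coordinates in which the fibres are $\{xx'=\delta\}$. Near a marked point, the fibres have a coordinate $x$ centred at that point. Away from the nodes the family is smoothly trivial. Thus the curves have the form $C(J_u,\delta_u)$: they are obtained from $C$ by changing the complex structure to $J_u$ away from the special points, and smoothing the nodes with parameters $\delta_u$. Here $J_u$ converges smoothly to the complex structure of $C$, and $\delta_u\to0$.
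\item[(D2)] Forgetting marked points and stabilizing defines a holomorphic map between the total spaces of these families.
\item[(D3)] Add to a convergent sequence of closed curves a marked point $s_u$ that tends to $w$. If $w$ is not special, the limit curve does not change. Otherwise a sphere is inserted at $w$, and $x/x(s_u)$ converges to a coordinate on it. Here $x$ is the coordinate of a branch at $w$ with $x(s_u)\ne0$.
\end{enumerate}

\subsection{Necks of a degenerating sequence}\label{ss:necks}
Let $\mc C_u$ be $(c,L)$-STHM's, and let $C$ be a prestable curve. Suppose that we have maps
\begin{equation}\label{eq:collapse}
C_u\to C_u^0\cong C(J_u,\delta_u)
\end{equation}
that only contract strings of unstable connecting bubbles to interior or type 2 nodes. The contracted components are the \emph{vanishing bubbles}. We assume that their pattern is independent of $u$. We also assume that each node of $C$ is either \emph{old}, smoothed for no $u$, or \emph{new}, smoothed for every $u$.

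Let $w$ be an interior marked point of $C$, or a node other than an old node of type 1. Fix a small $r>0$, and let $N_u=N_u(w)$ be the part of $C_u$ lying over $\{|x|,|x'|\le r\}$, with $x'=0$ at a marked point. With its punctures removed, $N_u$ is a succession of necks:
\begin{itemize}
\item at a new node, one finite cylinder, half-cylinder or strip;
\item at a marked point, one semi-infinite cylinder;
\item at an old node, a semi-infinite cylinder for each branch, together with the vanishing bubbles.
\end{itemize}
We orient these necks along the string if $w$ is connecting, and towards the tree or the marked point if $w$ is a tree node or a marked point. We have $|x|+|x'|\le2re^{-\dd}$, and $\dd=\infty$ on the vanishing bubbles. Put $N_u^\tau=\{\dd\ge\tau\}$.

Now suppose that $(P,A,\varphi)$ is a solution on $C$, and that $\rho_u:P\to P_u$ are isomorphisms over compact sets exhausting the complement of these points $w$. Let $w$ be a node with first branch $y$, and let $\xi\in P_y$. Transport $\xi$ along its ray to $\dd=\tau$ and apply $\rho_u$. Then transport it by $A_u$ across $N_u^\tau$ along a line $\theta=\mathrm{const}$, using the gluing data of $\mc C_u$ to cross nodes. Apply $\Phi_u$ to this horizontal path, and insert the chain of $\mc C_u$ at each connecting node that it meets. The result is a path $\psi_u^\tau(\xi)$ in $X$.

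If $w$ has a second branch $y'$, apply $\rho_u^{-1}$ at the far end and transport along the ray into $y'$. This defines a map $G_u^\tau:P_y\to P_{y'}$. At a new node of type 1 we regard $P_y$ as the bundle $P_y\times[0,\pi]$ over the half-circle of directions, with the trivial connection, and we do the same for $P_{y'}$.

\subsection{Strict convergence}
A quantity depending on $u$ and $\tau$ is said to \emph{tend} to a limit if $\lim_{\tau\to\infty}\limsup_{u\to\infty}$ of its distance to that limit is $0$.

\begin{defn}\label{def:conv}
The sequence $\mc C_u$ \emph{converges strictly} to $\mc C$ if there are maps \eqref{eq:collapse}, with $J_u$ and $\delta_u$ converging as in (D1), and isomorphisms $\rho_u$, such that the following hold. In (C2)--(C4), $w$ is any point as in Section \ref{ss:necks}.
\begin{enumerate}
\item[(C1)] We have $\rho_u^*(A_u,\varphi_u)\to(A,\varphi)$ in $C^\infty_{loc}$ on the normalization, away from the punctures and the new nodes of type 1. The gluing data at old nodes of type 1 converge.
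\item[(C2)] The energy of $N_u^\tau$ and $\sup_{N_u^\tau}|d_{A_u}\varphi_u|$ tend to $0$. The residues of the circles in $N_u^\tau$ tend to the residue of $A$ at $w$. If there are vanishing bubbles at $w$, this residue is critical and theirs are not.
\item[(C3)] At a node with two branches, $G_u^\tau$ tends to $G_w$.
\item[(C4)] At a connecting node, $\psi_u^\tau(\xi)$ tends to $\mc T_w(\xi)$ for every $\xi$. Its portions in the individual necks, and the inserted chains, tend to consecutive portions of $\mc T_w(\xi)$. If $w$ is not a connecting node, or is an old node at which $A_u$ has critical residue, then $\diam_{S^1}$ of the image of each neck of $N_u^\tau$ tends to $0$.
\end{enumerate}
\end{defn}

\begin{rem}
This collects the conditions of \cite[Section 8.2]{Xu}. Items (1), (2) and (8) there are \eqref{eq:collapse} and (C1). The other items are (C2)--(C4) for the various kinds of $w$, with statements about the section read in temporal gauge. Our conditions are slightly stronger in two respects. We ask for convergence of paths, rather than of their images and endpoints. We also do not allow the limit gluing data to be twisted. For old interior nodes, \cite{Xu} refers to \cite{MT} instead of stating a condition. We have written out the two-sided form of the condition that \cite{Xu} gives for old nodes of type 2, together with convergence of the gluing data.
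\end{rem}

\section{Compactness}

The following is \cite[Theorem 9.1]{Xu}, with convergence of the energy added.

\begin{thm}\label{thm:main}
Fix a stable type $(g,h,n,\vec m)$, a number $K>0$, and $c\in i\R$. Every sequence of $(c,L)$-STHM's $\mc C_u$ of this type with $\YMH(\mc C_u)\le K$ has a subsequence that converges strictly to a $(c,L)$-STHM $\mc C$. Along this subsequence, $\YMH(\mc C_u)\to\YMH(\mc C)$.
\end{thm}

In the proof we pass to subsequences without changing notation.

\subsection{Getting the first limit curve}\label{ss:first}
By Theorem \ref{thm:bound}, we may assume that all $C_u$ have the same combinatorial type. We may also assume that the residues at interior marked points do not depend on $u$, and that $C_u^{st}$ converges to a stable curve $\bar C$.

Let $\bar w$ be an interior or type 2 node of $\bar C$. Near it, $C_u^{st}$ has an equation $\zeta\zeta'=\delta'_u$. If $\delta_u'\ne0$, let $\lambda_u(\bar w)$ be the residue of $A_u$ on the circle $|\zeta|=|\zeta'|$, moved slightly if it meets an interior node of $C_u$. If $\delta'_u=0$, let it be the residue at the node. We orient it in accordance with the direction from the $\zeta$ branch to the $\zeta'$ branch, and we orient all strings over $\bar w$ in the same way.

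Choose representatives in $\R$ such that $\lambda_u(\bar w)$ converges to some $\lambda(\bar w)$. Choose a slope $\ell(\bar w)=\lambda(\bar w)-p/q$. Then $\ell_u(\bar w)=\lambda_u(\bar w)-p/q$ is a slope of $\lambda_u(\bar w)$ for large $u$. We may assume that the following do not depend on $u$: whether $\delta'_u=0$; whether $\lambda_u(\bar w)$ is critical; the sign of $\ell_u(\bar w)$; and the direction of the chains of $\mc C_u$ over $\bar w$, if there are any.

Let $\hbar>0$ be the minimum of $\epsilon_2$ and of those numbers $4\pi\Delta|\ell(\bar w)|$ that are nonzero.

\subsection{Adding marked points}
A \emph{marking} of a subsequence is a choice of a fixed number of auxiliary interior marked points on each $C_u$, such that two conditions hold. First, the stabilizations $C_u^0$ of the resulting marked curves converge. Second, the pushforwards $\en_u$ of the measures $|d_{A_u}\varphi_u|^2$ to $C_u^0$ converge weakly in the total space of the family. The limit $\en$ is a measure on the limit curve. Any choice of points gives a marking after passing to a subsequence. By (D2), when more points are added, the new limit measure pushes forward to the old one. In particular, adding points never creates heavier atoms.

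\begin{prop}\label{prop:mark}
There is a marking for which every atom of $\en$ has mass less than $\hbar$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:bound}, a bounded number of points makes each $C_u$ stable. Nothing is then contracted, so $\en_u$ is absolutely continuous. Pass to the doubles, with the reflected measures, and ignore the conjugation.

We claim that if $w$ is an atom of mass $a$, then we can add points so that every atom over $w$ has mass at most $2a/3$. The proposition follows from this claim. Indeed, at each stage only finitely many atoms have mass at least $\hbar$, so finitely many rounds remove them all. At the end we add the conjugates of the new points. The choices below can be perturbed, so we may keep the new points off the real locus and distinct from all earlier points and their conjugates.

To prove the claim, fix a small neighbourhood $U$ of $w$ in the total space whose closure has $\en$-mass less than $7a/6$. Any sequence of subsets of $U$ of $\en_u$-mass at least $a/3$ then comes arbitrarily close to $w$.

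\emph{Case 1: $w$ is not special.} Use a coordinate $x$ centred at $w$. Among the closed discs of mass at least $a/2$ whose centres lie in a fixed small closed disc about $0$, take one of least radius $r_u$. Let $x_u$ be its centre. Then $r_u\to0$ and $x_u\to0$. Add the points $x_u$ and $x_u+r_u$. By (D3), a sphere of total mass $a$ appears over $w$, with coordinate $\lim(x-x_u)/r_u$. Its closed unit disc has mass at least $a/2$, so its node has mass at most $a/2$. Every other point of the sphere has mass at most $a/2$, by the minimality of $r_u$.

\emph{Case 2: $w$ is a node or a marked point.} The fibres of $U$ are swept out by the circles on which $|x|$ and $|x'|$ are constant. Choose such a circle, not reduced to a point, that has mass between $a/3$ and $2a/3$ on each side. These circles tend to $w$. Add a point on each of them. By (D3), a sphere of total mass $a$ is inserted at $w$. Its two poles have mass at most $2a/3$. At most one of its points has larger mass. By rotating the added point along its circle, we may assume that this point is not the new marked point. Now apply Case 1 to it.
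\end{proof}

Among all markings of subsequences with the property in Proposition \ref{prop:mark}, fix one whose limit curve has the \emph{fewest components}. Let $C$ be this limit curve with the auxiliary points erased and nothing contracted. It is prestable, and $C^{st}=\bar C$ by (D2).

\subsection{Constructing the limit, first part}
We first identify what the map $C_u\to C_u^0$ contracts. For large $u$, each of its fibres has energy less than $\hbar$, since otherwise $\en$ would have an atom of mass at least $\hbar$. On the double, a fibre that is not a point is a tree of spheres. It either has one attaching node and at most one marked point, or it has two attaching nodes and no marked point. A sphere in it with only one node would come from a small component, which Lemma \ref{lem:small} excludes. So the tree is a string with two attaching nodes, and all its components are small. By Lemma \ref{lem:small} again, they are connecting bubbles, and they are contracted to an interior or type 2 node. After passing to a subsequence, we are in the situation of \eqref{eq:collapse}.

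By (D2), the forms $\nu_u$ are the restrictions of one smooth $2$-form on the total space. Its restriction to $C$ is the form $\nu$ of $C$. Apply Corollary \ref{cor:conv} to the normalization of $C$, with the punctures and the branches of new type 1 nodes removed. This gives a solution $(P,A,\varphi)$ of finite energy and isomorphisms $\rho_u$. By Corollary \ref{cor:removal}, the solution extends over the branches of new type 1 nodes. At old type 1 nodes, a subsequence of the gluing data converges because $S^1$ is compact, and (S3) passes to the limit. Thus (C1) holds.

Now let $w$ be one of the points in Section \ref{ss:necks}. If $w$ is a connecting node over $\bar w$, put $\lambda_u=\lambda_u(\bar w)$ and $\ell_u=\ell_u(\bar w)$. Otherwise put $\ell_u=0$. If $w$ is a marked point, or a tree node that cuts off a marked point, let $\lambda_u$ be the residue of $A_u$ at that point. In the remaining cases put $\lambda_u=0$. In all cases $\ell_u$ is a slope of $\lambda_u$.

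\begin{lemma}\label{lem:res}
On $N_u(w)$ we have $|f|+|\nabla f|=O(e^{-2\dd})$, and the residue of each circle is $\lambda_u+O(e^{-2\dd})$.
\end{lemma}

\begin{proof}
All derivatives of $x$ and $x'$ with respect to $(t,\theta)$ are $O(e^{-\dd})$. This gives the first claim. Together with (D2), it also shows that the image $\bar\gamma$ in $C_u^{st}$ of a circle $\gamma$ has length $l=O(e^{-\dd})$.

If $w$ is not connecting, $\bar\gamma$ is a point or bounds a small disc $R$. By the maximum principle, $R$ lies in a ball of radius $O(l)$ in the total space. If $w$ is connecting, $\bar\gamma$ is the node or winds once around the neck at $\bar w$. Let $R$ be the region between $\bar\gamma$ and the circle or node that defines $\lambda_u(\bar w)$. On $\bar\gamma$, each of $\zeta$ and $\zeta'$ either vanishes or winds around $0$. So both are $O(l)$ on $\bar\gamma$, and hence on $R$.

In either case $R$ has area $O(l^2)$. The curvature is bounded by $M\nu_u$, it vanishes on bubbles, and residues match across nodes. The second claim now follows from Stokes' theorem.
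\end{proof}

In particular, the residue of $A$ at $w$ is $\lambda=\lim\lambda_u$. It is critical at marked points, so (S1) holds. The number $\ell=\lim\ell_u$ is a slope of $\lambda$.

Since $\en(\{w\})<\epsilon_2$, we can shrink $r$ so that Theorem \ref{thm:neck} applies to every neck of $N_u$ for large $u$. It gives
\begin{equation}\label{eq:key}
\bigl|D_t\varphi_u+\ell_u\nabla H(\varphi_u)\bigr|=O(e^{-\sigma\dd})\qquad\text{where }\dd\ge2 .
\end{equation}
The nodes and vanishing bubbles in $N_u$ have residue exactly $\lambda_u$. This gives the following alternative.
\begin{itemize}
\item If $\ell_u\ne0$, then $\lambda_u$ is not critical, so all chains of $\mc C_u$ in $N_u$ are degenerate.
\item If $\ell_u=0$, then there are no vanishing bubbles in $N_u$, by Lemma \ref{lem:small}.
\end{itemize}

\begin{lemma}\label{lem:atoms}
The measure $\en$ has no atoms.
\end{lemma}

\begin{proof}
By (C1), only the points $w$ above can be atoms. By \eqref{eq:key},
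\[
\tfrac12|d_{A_u}\varphi_u|^2=|D_t\varphi_u|^2=-\ell_u\,\partial_tH(\varphi_u)+O(e^{-\sigma\dd}).
\]
Integrate this over $N_u^\tau$. If $\ell_u\ne0$, the function $H(\varphi_u)$ is continuous across the nodes of $N_u$, so only the two ends contribute. Letting $u\to\infty$ and then $\tau\to\infty$, we find that $\en(\{w\})=0$ if $\ell=0$, and that otherwise
\[
\en(\{w\})=4\pi\ell\,(H_0-H_1).
\]
Here $H_0$ is the value of $H$ on $\phi_y$. The number $H_1$ is its value on $\phi_{y'}$ if $w$ is interior, and it belongs to $H(L)$ if $w$ is of type 2. When $\ell\ne0$, the residue $\lambda$ is not critical, so $H_0$ and $H_1$ lie in $H(F\cup L)$ by Corollary \ref{cor:limit}. Then $\en(\{w\})$ is either $0$ or at least $4\pi\Delta|\ell|\ge\hbar$. The second possibility is excluded by the choice of the marking.
\end{proof}

Hence the energy of $N_u^\tau$ tends to $0$. By Lemma \ref{lem:local}(2), so does $\sup_{N_u^\tau}|d_{A_u}\varphi_u|$.

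\subsection{Constructing the limit, second part}
It remains to construct $G_w$ and $\mc T_w$ at each node $w$ considered above. Choose $\tau_u\to\infty$ so slowly that, on the part $\{\dd\le\tau_u\}$ of $N_u$, the pair $\rho_u^*(A_u,\varphi_u)$ is defined and lies within $o(1/\tau_u)$ of $(A,\varphi)$ in $C^0$.

For fixed $\tau$, the maps $G_u^\tau$ and $G_u^{\tau_u}$ then differ by $o(1)$. Up to $o(1)$, the path $\psi_u^\tau$ is obtained from $\psi_u^{\tau_u}$ by attaching pieces of the rays of $\varphi$ in $\{\dd\ge\tau\}$. The diameters of these pieces go to $0$ as $\tau\to\infty$, by Corollaries \ref{cor:limit} and \ref{cor:removal}. So it suffices to prove that $G_u^{\tau_u}$ and $\psi_u^{\tau_u}$ converge.

\emph{Gluing data.} Trivialize $P$ near $y$ as in those corollaries, with $\lambda=0$ on a strip. Through $\rho_u$, this trivializes $P_u$ over the first cross-section of $N_u^{\tau_u}$. Extend the trivialization along the lines $\theta=\mathrm{const}$ by parallel transport and the gluing data. Then $\alpha_u=a_u\,d\theta$, and
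\begin{equation}\label{eq:au}
a_u\to\lambda\quad\text{uniformly on }N_u^{\tau_u}.
\end{equation}
Indeed, this holds on the first cross-section, $\partial_ta_u=O(e^{-2\dd})$, and gluing data preserve connections.

Suppose that $w$ has two branches. The map $G_u^{\tau_u}$ covers an orientation-reversing isometry. By \eqref{eq:au}, it pulls $A_{y'}$ back to $A_y+o(1)$. By the Arzel\`a--Ascoli theorem, a subsequence converges to an isomorphism $G_w$ that preserves the connections. At a type 1 node the connections are trivial, so $G_w$ is one isomorphism of fibres. This proves (S2) and (C3).

\emph{Chains.} Let $\psi_{u,\theta}$ be the path $\psi_u^{\tau_u}(\xi)$, where $\xi$ is the point over $\theta$ given by the trivialization. We have \eqref{eq:au}, the derivative $D_\theta\varphi_u$ goes to $0$ uniformly on $N_u^{\tau_u}$, and the inserted chains are covariantly constant. Therefore
\begin{equation}\label{eq:rot}
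\psi_{u,\theta}=e^{-i\lambda\theta}\,\psi_{u,0}+o(1),
\end{equation}
uniformly along the paths.

Suppose that $w$ is connecting and lies over $\bar w$. By \eqref{eq:key} and the alternative that follows it, either $\psi_{u,0}$ or its reverse has defect $O(e^{-\sigma\tau_u})$. It is the path itself if $\ell_u>0$, and the reverse if $\ell_u<0$. If $\ell_u=0$, the choice is given by the direction of the chains of $\mc C_u$ over $\bar w$, and either choice works if there are none. In every case \emph{the direction depends only on $\bar w$}.

By Theorem \ref{thm:chain}, a subsequence of $\psi_{u,0}$ converges to a chain with this direction. We may assume that the arc length parameters of the points that divide $\psi_{u,0}$ into its portions also converge. By \eqref{eq:rot} and equivariance, $\psi_u^{\tau_u}(\xi)$ then converges for every $\xi$, together with its portions. The limits form an equivariant, covariantly constant family of chains $\mc T_w(\xi)$. The chain $\mc T_w(\xi)$ starts at $\Phi_y(\xi)$. If $w$ is interior, it ends at $\Phi_{y'}(G_w\xi)$. If $w$ is of type 2, it ends on $L$, because every $\psi_u^{\tau_u}(\xi)$ does. This proves (S4) and the first part of (C4).

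Suppose next that $w$ is not connecting, or that it is old and $\lambda_u$ is critical. Then $\ell_u=0$, so \eqref{eq:key} gives $|d_{A_u}\varphi_u|=O(e^{-\sigma\dd})$. This proves the rest of (C4), including the case of marked points. At tree nodes and new type 1 nodes no chains are inserted. So the length of $\psi_u^{\tau_u}(\xi)$ goes to $0$, which proves (S3).

Finally, suppose that there is a vanishing bubble at $w$. By Lemma \ref{lem:small}, its residue is not critical and $H$ changes along it by at least $\Delta$. So $\mc T_w$ is nondegenerate, and $\lambda$ is critical. Together with Lemmas \ref{lem:res} and \ref{lem:atoms}, this proves (C2).

\subsection{The limit is a $(c,L)$-STHM and the sequence converges to it}
We have proved (S1)--(S4) and (C1)--(C4). To prove (S5), suppose that $d_A\varphi$ vanishes on an unstable component $D$ of $C$. By Lemma \ref{lem:atoms}, $\en(D)=0$. Add to the marking points that converge to three generic interior points of each other component. This does not change the limit curve. Then delete the auxiliary points that converge to $D$. By (D2), the new limit curve is $C$ with $D$ contracted. The new limit measure is the pushforward of $\en$, so it has no atoms. This contradicts the minimality of the number of components.

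Thus $\mc C=(C,\mathbf x\cup\mathbf z,P,A,\varphi,G,\mc T)$ is a $(c,L)$-STHM, and $\mc C_u$ converges strictly to it. The energies $E(C_u)$ converge to $E(C)$, by (C1) and Lemma \ref{lem:atoms}. The other two terms of $\YMH(\mc C_u)$ add up to $2\int|\mu(\varphi_u)-c|^2\nu_u$. This converges as well, by (C1) and because the $\nu_u$-area of $N_u^\tau$ is $O(e^{-2\tau})$. Theorem \ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Cant} D. Cant, \emph{Perturbed holomorphic cylinders, exponential estimates, and flow lines}, arXiv:2110.04630.

\bibitem{CGS} K. Cieliebak, A. R. Gaio and D. Salamon, \emph{$J$-holomorphic curves, moment maps, and invariants of Hamiltonian group actions}, Internat. Math. Res. Notices (2000), no. 16, 831--882.

\bibitem{Knudsen} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

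\bibitem{Liu} C.-C. M. Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^1$-equivariant pair}, arXiv:math/0210257.

\bibitem{Loj} S. \L ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem{Mundet} I. Mundet i Riera, \emph{Hamiltonian Gromov--Witten invariants}, Topology \textbf{42} (2003), 525--553.

\bibitem{MT} I. Mundet i Riera and G. Tian, \emph{A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. \textbf{222} (2009), 1117--1196.

\bibitem{OZ} Y.-G. Oh and K. Zhu, \emph{Partial collapsing degeneration of Floer trajectories and adiabatic gluing}, arXiv:1103.3525.

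\bibitem{Park} W. Park, \emph{Compactness of harmonic maps of surfaces with regular nodes}, arXiv:2012.14040.

\bibitem{PW} T. Parker and J. Wolfson, \emph{Pseudo-holomorphic maps and bubble trees}, J. Geom. Anal. \textbf{3} (1993), 63--98.

\bibitem{RS} J. Robbin and D. Salamon, \emph{A construction of the Deligne--Mumford orbifold}, J. Eur. Math. Soc. \textbf{8} (2006), 611--699.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem{Song} C. Song, \emph{Convergence of Yang--Mills--Higgs fields}, arXiv:1403.0780.

\bibitem{Xu} G. Xu, \emph{Moduli space of twisted holomorphic maps with Lagrangian boundary condition: compactness}, arXiv:1202.4096.

\bibitem{Ziltener} F. Ziltener, \emph{The invariant symplectic action and decay for vortices}, J. Symplectic Geom. \textbf{7} (2009), 357--376.

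\end{thebibliography}

\end{document}
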